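\documentclass[aps,a4paper,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\TT{T\overline{T}}
\def\vep{\varepsilon}
\def\abar{\overline{a}}
\def\result#1{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Optimal bounds on the thermodynamics of causal $\TT$ perturbations of single particle field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the massless Thermodynamic Bethe Ansatz (TBA) for a boson or fermion perturbed by $\TT$ and by arbitrary higher integrable operators, assuming only that the left-right S-matrix is causal. The known formula for the scale dependent central charge $c(R)$ of a pure $\TT$ perturbation is an upper bound for all these theories, once its coupling is replaced by the largest ratio of phase shift to squared energy. At fixed $\TT$ coupling, $c(R)$ is minimized at every temperature by the Goldstino S-matrix, which for the fermion describes the flow from the tricritical Ising model. We prove that $c(R)$ is monotonic whether or not there is an ultraviolet fixed point. The radius $R_*$ at which the flow terminates is determined from the phase shift up to universal constants, and for the boson we find the optimal constants. For the fermion, the first three irrelevant couplings give a lower bound on $R_*$ that is optimal up to a constant factor.
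\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\TT$ perturbation of a two dimensional field theory is irrelevant, yet it can be followed exactly toward short distances \cite{ZTT,SZ,Tateo}. The usual probe is the ground state energy $E(R)=-\pi c(R)/6R$ on a circle of circumference $R$, or equivalently the free energy at temperature $1/R$. For a free massless boson or fermion the perturbation produces the S-matrix $e^{iaw}$, where $w=pq$ is the product of the energies of a right mover and a left mover. LeClair \cite{AL} solved the corresponding TBA equations, which have precursors in \cite{DFG,Caselle}, and found
\beq\label{cTT}
c_{\TT}(R;a)=\frac{2c_{IR}}{1+\sqrt{1-\pi a\,c_{IR}/3R^2}} .
\eeq
In his conventions $a=-2\alpha$ and $h=a/2R^2$. For $a,c_{IR}>0$ this function increases toward the ultraviolet (UV). It terminates at $R_*^2=\pi a\,c_{IR}/3$ with the finite value $c^*_{UV}=2c_{IR}$.

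The higher integrable perturbations of \cite{SZ} replace $aw$ by a general phase
\beq\label{exp}
\phi(w)=aw+a_3w^3+a_5w^5+\cdots ,
\eeq
and the TBA is then no longer solvable in closed form. For the fermion, Ahn and LeClair \cite{AhnL} argued that the only UV complete cases are the flows with $c_{UV}=7/10$ and $3/2$ found in \cite{ZTIM,AKRZ}; see also \cite{AL2}. In massive models with additional CDD factors, a singularity at a finite $R_*$ was found numerically in \cite{MS,Camilo,Cordova}. Further arguments and numerical evidence appeared recently in \cite{Sailis}.

Less is known about bounds that hold for all S-matrices. The flux tube bootstrap \cite{Flux} shows that $a_3\ge-a^3/12$, with equality for the Goldstino S-matrix. This bounds the coefficient of $R^{-7}$ in $E(R)$, without assuming integrability. Albert and Homrich \cite{AH} observed that positive time delays push the TBA pseudo-energy below its free value, which in our setting gives $c(R)\ge c_{IR}$. These two results are the closest to ours.

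In this article we extend the conclusions of \cite{AL} to every causal S-matrix, at all temperatures. Define
\beq
a=\phi'(0),\qquad \abar=\sup_{w>0}\frac{\phi(w)}{w},\qquad
\ell^2=\sup\Big\{\frac{\phi(w)}{w}:\ \phi(w)\ge\frac{5\pi}{2}\Big\},
\eeq
with $\ell=0$ if the last set is empty. Our main result is
\beq\label{main}
\boxed{\ c_G(R;a)\ \le\ c(R)\ \le\ c_{\TT}(R;\abar)\ }
\eeq
where $c_G$ is the scaling function of the Goldstino S-matrix with the same $a$. The lower bound holds for all $R$, and the upper bound wherever it is real. Both are attained. For the end point of the flow we prove
\begin{align}
\text{boson:}&\qquad \frac{(\log 2)^2}{2\pi}\,\abar\ \le\ R_*^2\ \le\ \frac{\pi}{3}\,\abar ,\label{bos}\\
\text{fermion:}&\qquad \kappa\,\ell^2\ \le\ R_*^2\ \le\ 12\pi\,\ell^2 .\label{fer}
\end{align}
Both constants in \eqref{bos} are optimal, and $\kappa>0$ is a universal constant. As in \cite{AL}, we take the TBA equations as the definition of the thermodynamics, and all our statements concern their solutions.

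The article is arranged as follows. Sections II and III review the S-matrices and the TBA, and set up a comparison principle. In Section IV we prove a c-theorem and the bounds \eqref{main}. Section V treats the singularity of the boson, including a universal bound on $c^*_{UV}$. Section VI treats the fermion and converts \eqref{fer} into a statement about the couplings $a,a_3,a_5$.

\section{Causal CDD factors for massless scattering}

\subsection{S-matrices}

Write the left-right S-matrix as $S(w)=e^{i\phi(w)}$ with $\phi(0)=0$. We call $S$ {\it causal} if it is a non-constant meromorphic function with $|S|\le1$ in the upper half plane, $|S|=1$ on the real axis, and $S(w)S(-w)=1$. This class is standard \cite{ZTIM,DFG}. By the canonical factorization of such functions \cite{Garnett}, $S$ is the product of $e^{ia_0w}$, with $a_0\ge0$, and of finitely or infinitely many factors of two kinds. Let $r$ be the modulus of the zeros of a factor and $t=w/r$.

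A {\it single zero} at $w=ir$ contributes
\beq
\phi_j=2\arctan t,\qquad \phi_j'=\frac{2}{r}\,\frac{1}{1+t^2}.
\eeq
A {\it pair of zeros} at $w=\pm re^{\pm i\gamma}$, with $0<\gamma<\pi/2$, contributes
\beq\label{pair}
\phi_j=2\arg\big(1-t^2+2it\sin\gamma\big),\qquad
\phi_j'=\frac{4\sin\gamma}{r}\,\frac{1+t^2}{(1-t^2)^2+4t^2\sin^2\gamma}.
\eeq
For small $\gamma$ this is a narrow resonance. In all cases $\phi'>0$, and each zero adds $\pi$ to $\phi(\infty)$. The Goldstino S-matrix consists of one single zero,
\beq
S_G=\frac{1+iaw/2}{1-iaw/2},\qquad \phi_G'=\frac{a}{1+a^2w^2/4}.
\eeq

\subsection{Properties of the elementary factors}

The following facts will be needed in Section VI.

\smallskip\noindent (a) For $t>1$ a factor contributes at least $2\arctan t$ per zero. For a pair this holds because $\phi_j=2\pi-2\arctan[2t\sin\gamma/(t^2-1)]$ is smallest at $\sin\gamma=1$.

\smallskip\noindent (b) For $t\le1/2$ one has $4/5\le\phi_j'(w)/\phi_j'(0)\le20/9$. Thus $\phi_j'$ varies by less than a factor of $3$ in this range.

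\smallskip\noindent (c) In the variable $y=\log w$, the normalized measure $d\phi_j/\phi_j(\infty)$ has mean $\log r$ and variance at most $\pi^2/4$. Indeed it is the distribution of $y$ when $\sinh(y-\log r)=\sin\gamma\,\tan U$, with $U$ uniform in $(-\pi/2,\pi/2)$. The single zero is the case $\sin\gamma=1$, which is the broadest and has variance $\pi^2/4$.

\section{TBA for the perturbed massless boson and fermion}

\subsection{The equations}

Let $s=1$ for the boson and $s=-1$ for the fermion, and define
\beq
\Lambda(\vep)=-s\log\big(1-s\,z\,e^{-\vep}\big),\qquad \int_0^\infty\Lambda(\vep)\,d\vep=\frac{\pi^2}{6}\,c_{IR}.
\eeq
For the boson we take $z=1$ and set $\Lambda(\vep)=\infty$ for $\vep\le0$. For the fermion we take a single species and allow any fugacity $z>0$, which covers all $c_{IR}>0$. Equations \eqref{bos} and \eqref{fer} refer to $z=1$.

In terms of the energy $p$ instead of the rapidity, the TBA equations of \cite{AL} with a general phase read
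\beq\label{TBA}
L=\Lambda(\vep),\qquad \vep(p)=Rp-(KL)(p),\qquad c(R)=\frac{6R}{\pi^2}\int_0^\infty L(p)\,dp ,
\eeq
where
\beq\label{K}
(Kf)(p)=\int_0^\infty\frac{d\phi(w)}{2\pi}\,f(w/p)=p\int_0^\infty\frac{dq}{2\pi}\,\phi'(pq)\,f(q).
\eeq
We often use $x=Rp$ and $u=\log p$. In the variable $u$ the kernel of $K$ depends on the sum of its arguments. Hence $K$ is symmetric for the pairing $\langle f,g\rangle=\int fg\,du$.

\subsection{The physical solution and comparison}

The branch connected to the infrared is obtained by iteration \cite{YY,ZTBA}:
\beq
L_0=0,\qquad L_{n+1}=\Lambda(Rp-KL_n).
\eeq
Since $K$ is positive and $\Lambda$ is decreasing, the $L_n$ increase to a limit $L$ with values in $(0,\infty]$. By monotone convergence $L$ solves \eqref{TBA}. Induction on $n$ gives the comparison principle
\beq\label{comp}
M\ge0\ \text{ and }\ M\ge\Lambda(Rp-KM)\qquad\Longrightarrow\qquad L\le M .
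\eeq
In particular $L$ is the least solution, and $c(R)=\infty$ means that there is no real solution of finite free energy. We define $R_*=\inf\{R:\ c(R)<\infty\}$.

Each $L_n$ increases when $R$ decreases or $K$ increases, so $c(R)$ is finite for all $R>R_*$. Because increasing limits commute, $L$ is also continuous under the limits $R'\downarrow R$ and $\eta K\uparrow K$.

A non-increasing function $f\ge0$ is a superposition of steps, $f=\int_0^\infty 1_{\{q<q_\tau\}}\,d\tau$. For such a function
\beq\label{layer}
(Kf)(p)=\int_0^\infty\frac{d\tau}{2\pi}\,\phi(pq_\tau).
\eeq
It follows that for every $w>0$
\beq\label{mono}
\frac{\phi(w)}{2\pi}\,f(w/p)\ \le\ (Kf)(p)\ \le\ \frac{\abar\,p}{2\pi}\int_0^\infty f\,dq .
\eeq

\section{Renormalization group flows}

\subsection{The c-theorem}

In \cite{AL} monotonicity was read off from \eqref{cTT}, and a general proof in the absence of a UV fixed point was considered unlikely. In local field theories the related quantity, entropy density over temperature, is monotonic because sound is subluminal \cite{DFKW}. In the TBA one can use Lorentz invariance directly.

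Give the right and left movers different temperatures:
\beq\label{two}
L_R=\Lambda(R_1p-KL_L),\qquad L_L=\Lambda(R_2q-KL_R).
\eeq
Iteration from zero again produces the least solution, which equals $(L,L)$ when $R_1=R_2=R$. By \eqref{K}, the boosted functions $L_R(\beta p)$ and $L_L(q/\beta)$ form the least solution for $(\beta R_1,R_2/\beta)$. Therefore
\beq
\frac{6R_1}{\pi^2}\int_0^\infty L_R\,dp=c\big(\sqrt{R_1R_2}\big).
\eeq
Now lower $R_2$ at fixed $R_1$. This increases $L_L$, and hence $L_R$. The increase is strict as long as $c$ is finite, because $\phi'>0$.

\result{Monotonicity:} For every causal S-matrix, $c(R)$ is strictly decreasing for $R>R_*$.

\subsection{Pure $\TT$ as an upper bound}

Suppose $R^2\ge\pi\abar\,c_{IR}/3$, and let $\widetilde R$ be the larger root of
\beq
\widetilde R=R-\frac{\pi\abar\,c_{IR}}{12\widetilde R}.
\eeq
The function $M(p)=\Lambda(\widetilde Rp)$ is decreasing, so \eqref{mono} gives $KM\le(R-\widetilde R)p$. By \eqref{comp} we have $L\le M$, and hence
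\beq
c(R)\le c_{IR}\,R/\widetilde R=c_{\TT}(R;\abar).
\eeq
This is the upper bound in \eqref{main}. For $S=e^{i\abar w}$ the iteration converges to $M$ and equality holds.

\subsection{The Goldstino flow as a lower bound}

Let $K_G$ be the operator \eqref{K} for $S_G$, and let $f_n$ be the iterates of its TBA. Two difficulties prevent a direct comparison with $K$. A narrow resonance violates $\phi'\ge\phi_G'$, and for the fermion the $f_n$ need not be monotonic. Both are overcome by the weaker property
\beq\label{cone}
f(p')\le2f(p)\qquad\text{for all } p<p' .
\eeq

We first show that every $f_n$ satisfies \eqref{cone}. Write $f_n=\Lambda(\vep)$ with $\vep=Rp-K_Gf_{n-1}$. Since $\phi_G'$ decreases, the second form of \eqref{K} shows that $\vep(p)/p$ is non-decreasing. If $\vep(p)\ge0$, it follows that $f_n(p')\le f_n(p)$ for $p'>p$. If $\vep(p)<0$, then for the boson $f_n(p)=\infty$ and there is nothing to prove.

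For the fermion, $\vep(p)<0$ gives $f_n(p)>\log(1+z)$, so it suffices to know that $f_n\le2\log(1+z)$ everywhere. This follows by induction. Since $\phi_G(\infty)/2\pi=1/2$, the bound on $f_{n-1}$ gives $K_Gf_{n-1}\le\log(1+z)$, and so
\beq
f_n\le\log\big(1+z(1+z)\big)\le2\log(1+z).
\eeq

We next show that
\beq\label{KKG}
Kf\ge K_Gf\qquad\text{for every } f\ge0 \text{ satisfying \eqref{cone}}.
\eeq
Compare each factor $\phi_j$ of $S$ with the Goldstino phase $\psi_j$ that has the same slope $b_j=\phi_j'(0)$. For a single zero they coincide. For a pair, $\psi_j'=b_j/(1+4t^2\sin^2\gamma)$, and \eqref{pair} shows that $\phi_j'-\psi_j'$ has the sign of
\beq
3t^2-(1-4\sin^2\gamma)\,t^4 .
\eeq
If $\sin\gamma\ge1/2$ this is positive. Otherwise it changes sign once, from positive to negative, at some $w_\times$. In that case put
\beq
P=\int_0^{w_\times}(\phi_j'-\psi_j')\,dw,\qquad N=\int_{w_\times}^\infty(\psi_j'-\phi_j')\,dw .
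\eeq
The total phases are $2\pi$ and $\pi$, so $P=N+\pi$. Also $N<\psi_j(\infty)=\pi$, and therefore
\beq
P>2N .
\eeq
Let $f_{\min}$ be the infimum of $f(w/p)$ over $w<w_\times$. By \eqref{cone}, $f(w/p)\le2f_{\min}$ for $w>w_\times$. Replacing $\psi_j$ by $\phi_j$ thus adds at least $Pf_{\min}$ to $\int f(w/p)\,d\psi_j$ and removes at most $2Nf_{\min}$. In all cases, then, $\int f(w/p)\,d\phi_j\ge\int f(w/p)\,d\psi_j$.

Finally $a=a_0+\sum_jb_j$, so each $b_j\le a$ and
\beq\label{sum}
a_0+\sum_j\frac{b_j}{1+b_j^2w^2/4}\ \ge\ \frac{a}{1+a^2w^2/4}.
\eeq
This proves \eqref{KKG}.

If $f_n\le L_n$, then \eqref{KKG} gives
\beq
f_{n+1}=\Lambda(Rp-K_Gf_n)\le\Lambda(Rp-Kf_n)\le L_{n+1}.
\eeq
By induction the Goldstino solution satisfies $L_G\le L$, which is the lower bound in \eqref{main}.

Suppose $c(R)=c_G(R;a)<\infty$. Then $L=L_G$ almost everywhere, and so $KL_G=K_GL_G$ almost everywhere. The function $L_G$ is positive and satisfies \eqref{cone}. The comparison above is therefore strict if $S$ contains a pair. The inequality \eqref{sum} is strict if $a_0>0$ or if there is more than one factor. Only $S=S_G$ remains.

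\result{The minimal flow:} Among all causal S-matrices with a given $\TT$ coupling $a$, the Goldstino S-matrix minimizes $c(R)$ at every $R$, and therefore also minimizes $R_*$. It is the only minimizer of $c(R)$ when the minimum is finite.

\medskip
For the fermion at $z=1$, the function $c_G$ describes the flow from the tricritical to the critical Ising model \cite{ZTIM}. For the boson with $a=\ell_s^2$, where $\ell_s$ is the string length, $S_G$ is the cusp of the region allowed by the flux tube bootstrap in three dimensions. Within the integrable class, the bound of \cite{Flux} on one coefficient of $E(R)$ thus extends to the whole function.

\section{The singularity for the boson}

\subsection{Location of the singularity}

The upper bound in \eqref{bos} follows from \eqref{main}, and pure $\TT$ attains it.

For the lower bound, suppose $c(R)<\infty$. Then $\vep>0$ almost everywhere. Since $L(q)\ge\Lambda(Rq)$ and the latter is decreasing, \eqref{mono} gives
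\beq
Rp\ \ge\ \frac{\phi(w)}{2\pi}\,\Lambda(Rw/p).
\eeq
By continuity this holds for all $p$ and $w$. Choose $p=Rw/\log2$ and use $\Lambda(\log2)=\log2$. The result is $R^2\ge(\log2)^2\phi(w)/2\pi w$, as claimed.

\subsection{Optimality of the lower bound}

Take $N$ copies of the pair \eqref{pair} with $r=1$. As $\gamma\to0$ we have $\phi(w)\to2\pi N$ for each $w>1$, so $\liminf_{\gamma\to0}\abar\ge2\pi N$. Fix $0<\delta<1/4$ and set
\beq\label{RN}
R^2=\frac{N(\log2)^2}{(1-\delta)(1-2\delta)^2}.
\eeq
We show that $c(R)<\infty$ if $N$ is taken large and then $\gamma$ small. Letting $\delta\to0$ proves that the constant in \eqref{bos} cannot be increased.

The trial function is
\beq
M=\Lambda(e(x)),\qquad e(x)=\min\big\{(1-2\delta)x,\ \delta\max(x,R)\big\}.
\eeq
It is non-increasing, and it is integrable because $e(x)\ge\delta x$. From \eqref{pair},
\beq
\phi(w)\le2\pi N\,1_{\{w>1-\delta\}}+4N\gamma w/\delta .
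\eeq
For small enough $\gamma$, equation \eqref{layer} then gives
\beq
KM\le N\Lambda(e(x'))+\delta x,\qquad xx'=(1-\delta)R^2 .
\eeq
By \eqref{comp} it suffices to have $N\Lambda(e(x'))\le(1-\delta)x-e(x)$. Multiplying by $x'/N$ and using \eqref{RN}, this becomes
\beq\label{need}
x'\Lambda(e(x'))\ \le\ \frac{(\log2)^2}{(1-2\delta)^2}\Big(1-\delta-\frac{e(x)}{x}\Big).
\eeq

If $x<R$, the right side is at least $\delta(\log2)^2$. The left side is at most $x'\Lambda(\delta x')$ with $x'>(1-\delta)R$, and this tends to zero uniformly as $N\to\infty$.

If $x\ge R$, the right side equals $(\log2)^2/(1-2\delta)$, and $x'<R$. With $v=e^{-x}$ one has $x\Lambda(x)=\log v\,\log(1-v)$, whose maximum is $(\log2)^2$ at $v=1/2$. The left side is therefore at most the larger of $(\log2)^2/(1-2\delta)$ and $R\Lambda(\delta R)$. The second quantity tends to zero, so \eqref{need} holds for large $N$.

\subsection{The central charge at the singularity}

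We now generalize the finiteness of $c^*_{UV}$. The argument uses the linear stability of the least solution, an idea familiar from semilinear elliptic equations \cite{CR}.

Let $R_*<R'<R$, let $D$ be the solution at $R'$ minus the solution $L$ at $R$, and put $n=-\Lambda'(\vep)=1/(e^\vep-1)$. Convexity of $\Lambda$ gives
\beq
D\ \ge\ n\big[(R-R')p+KD\big],
\eeq
so that $D>0$ and $KD\le D/n$. Insert
$$2L(u)L(v)\le L(u)^2\,\frac{D(v)}{D(u)}+L(v)^2\,\frac{D(u)}{D(v)}$$
into $\langle L,KL\rangle$. Since $K$ is symmetric, $\langle L,KL\rangle\le\int L^2n^{-1}\,du$.

Now $KL=x-\vep$, so the finite quantity $J=\int Lx\,du=\pi^2c(R)/6$ obeys $J\le\int L(\vep+L/n)\,du$. Writing $J=2J-J$, we obtain
\beq
J\ \le\ \int_0^\infty\frac{dx}{x}\,\Lambda(\vep)\Big(2\vep+\frac{2\Lambda(\vep)}{n}-x\Big).
\eeq
Here $0<\vep\le x$ and $\Lambda/n\le1$. For $x\ge4$ the bracket is positive only if $\vep>x/2-1$, so the function multiplying $dx/x$ is at most $(x+2)\Lambda(x/2-1)$. For $x\le4$ that function is at most a constant times $\sqrt\vep\le\sqrt x$. Both bounds are integrable against $dx/x$ and independent of $S$. We may now let $R\downarrow R_*$.

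\result{Bosonic flows:} Every causal perturbation of the boson is UV incomplete, with $R_*$ in the optimal window \eqref{bos}. If $\abar<\infty$, the solution exists at $R_*$ itself, and $c^*_{UV}=c(R_*)$ is bounded by a constant independent of the S-matrix.

\section{The singularity for the fermion}

In this section $z=1$. If $\phi(\infty)>2\pi$, then $\phi(\infty)\ge3\pi$, and we define $w_c$ by $\phi(w_c)=5\pi/2$.

\subsection{Flows with at most two zeros}

Let $k=\phi(\infty)/2\pi\le1$. These are the known UV complete flows, for which we need a bound that is uniform in the positions of the zeros. It comes from \eqref{two} with $R_2=0$ and the usual dilogarithm computation \cite{ZTBA}.

Replace $K$ by $\eta K$ with $\eta<1$, so that we may assume $k<1$. The map $X\mapsto\Lambda(-kX)$ is then a contraction, and its fixed point bounds all iterates. By \eqref{K} the iteration preserves the property that $L_R$ is non-increasing and $L_L$ is non-decreasing. The limits of the pseudo-energies are
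\beq
\vep_R(\infty)=\infty,\qquad \vep_L(0)=0,\qquad \vep_R(0)=-kL_L(\infty),\qquad \vep_L(\infty)=-kL_R(0).
\eeq
By the contraction property the last two equal the same number $\vep_0\le0$.

In logarithmic variables $(KL_L)'=-K(L_L')$. Using this, the symmetry of $K$, and $\vep_L=-KL_R$, we find
\beq
R_1\int L_R\,dp=\int L_R\,d\vep_R+\int\vep_L\,dL_L
=\frac{\pi^2}{12}+\int_{\vep_0}^0\big(\Lambda-\vep\Lambda'\big)\,d\vep .
\eeq
The last integrand equals $\log(1+e^{-|\vep|})+|\vep|/(1+e^{|\vep|})$, whose integral over all $\vep<0$ is $\pi^2/6$.

Let $\eta\uparrow1$, and recall that lowering $R_2$ to zero can only increase $L_R$. Thus at any radius $R$ the solution $L$ has a non-increasing majorant $M$ with
\beq\label{maj}
L\le M,\qquad R\int_0^\infty M\,dp\le\frac{\pi^2}{4}.
\eeq
In particular $c\le3/2$ and $R_*=0$, which is \eqref{fer} when $\ell=0$.

\subsection{Upper bound on $R_*$}

Write $S=S_{\rm low}S_{\rm high}$, where $S_{\rm low}$ contains the factors with $r<w_c/4$. Since $6\arctan4>5\pi/2$, property (a) shows that $S_{\rm low}$ has at most two zeros. The remaining phase satisfies
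\beq
\phi_{\rm high}(w)\le24\,\ell^2w .
\eeq
Indeed, for $w\ge w_c$ the ratio $\phi_{\rm high}/w$ is at most $\ell^2$. For $w_c/8\le w\le w_c$ it is at most $8\ell^2$, by monotonicity of $\phi$. For $w<w_c/8$, property (b) costs a further factor of $3$.

Let $L_{\rm low}$ be the solution for $S_{\rm low}$ at radius $R/2$, and $M$ its majorant \eqref{maj}. By \eqref{mono},
\beq
K_{\rm high}L_{\rm low}\le K_{\rm high}M\le\frac{6\pi\ell^2}{R}\,p .
\eeq
If $R^2\ge12\pi\ell^2$ this is at most $Rp/2$, and then $\Lambda(Rp-KL_{\rm low})\le L_{\rm low}$. By \eqref{comp}, $c(R)\le3$. This proves the upper bound in \eqref{fer}.

\subsection{Lower bound on $R_*$}

Throughout this subsection functions are written in the variable $u$, and $\kappa$ denotes a positive universal constant that may change from line to line. Fix $\lambda=1.01$ and put
$$\sigma=\min_\vep\,[\lambda\Lambda(\vep)+\vep]=\lambda\log\lambda-(\lambda-1)\log(\lambda-1)>0 .$$
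If $c(R)<\infty$, the TBA implies
\beq\label{lin}
L\ge KL-x,\qquad \lambda L\ge KL-x+\sigma .
\eeq

Suppose that $f>0$ decays like a Gaussian and that $Kf\ge\Omega f$ with $\Omega\ge\lambda$. Set $e^{2d}=\Omega/\lambda$ and define
$$f_1(u)=f(u-d),\qquad f_2(u)=e^{2d}f(u+d).$$
Then $Kf_1\ge\lambda f_2$ and $Kf_2\ge f_1$. Pair the first inequality in \eqref{lin} with $f_1$ and the second with $f_2$. The quantities $\langle f_i,L\rangle$ are finite and cancel in the sum, leaving $\langle f_1+f_2,x\rangle\ge\sigma\langle f_2,1\rangle$. Hence
\beq\label{test}
R_*\ \ge\ \frac{\sigma}{2}\sqrt{\frac{\Omega}{\lambda}}\ \frac{\int f\,du}{\int f\,e^u\,du}.
\eeq

We build $f$ from the Gaussians $g_b(u)=e^{-(u-b)^2/128}$, for which $\int g_be^udu=e^{b+32}\int g_b\,du$. Let $\nu$ be a positive measure of mass $|\nu|$, mean $\bar y$, and variance at most $\pi^2/4$. Jensen's inequality gives
\beq\label{jensen}
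\int g_b(y-u)\,d\nu(y)\ \ge\ \vartheta\,|\nu|\,g_{\bar y-b}(u),\qquad \vartheta=e^{-\pi^2/512}>0.98 .
\eeq
We apply this to parts of the measure $d\phi/2\pi$ in two situations.

\medskip\noindent{\bf A large phase in one octave.} Suppose $\phi(w)-\phi(w/2)=2\pi k$ with $k\ge2$. Let $\nu$ be the part of $d\phi/2\pi$ in this interval, and take $f=g_{\bar y/2}$. Then $Kf\ge\vartheta kf$ and $e^{\bar y}\le w$, so \eqref{test} gives
\beq\label{octave}
R_*^2\ge\kappa\,k/w .
\eeq

\medskip\noindent{\bf Three zeros.} Suppose $S$ has three zeros with log-moduli $y_1\le y_2\le y_3\le\log\rho$. By (c), each supplies a measure $\nu_j$ of mass $1/2$, mean $y_j$ and variance at most $\pi^2/4$. The two members of a pair share its measure equally. Define
\beq
u_1=y_3/2,\qquad u_2=y_1-u_1,\qquad u_3=y_2-u_1,\qquad u_4=y_1-u_3 .
\eeq
All four points are at most $y_3/2$. Take
\beq
f=\max\{21\,g_{u_1},\ 10\,g_{u_2},\ 13\,g_{u_3},\ 6\,g_{u_4}\}.
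\eeq
In \eqref{jensen}, $\nu_3$ fixes $u_1$, while $\nu_2$ exchanges $u_1\leftrightarrow u_3$, and $\nu_1$ exchanges $u_1\leftrightarrow u_2$ and $u_3\leftrightarrow u_4$. The contributions of different $\nu_j$ add, so
\beq
Kf\ \ge\ \frac{\vartheta}{2}\max\{44\,g_{u_1},\ 21\,g_{u_2},\ 27\,g_{u_3},\ 13\,g_{u_4}\}\ \ge\ \frac{27\vartheta}{26}\,f\ \ge\ \lambda f .
\eeq
Since $\int fe^udu\le\frac{50}{21}\,e^{32}\sqrt\rho\int f\,du$, equation \eqref{test} gives
\beq\label{three}
R_*^2\ge\kappa/\rho ,
\eeq
however widely the zeros are separated.

\medskip
We now show that $R_*^2\ge\kappa/w_c$. If three zeros have modulus at most $96w_c$, this is \eqref{three}. Otherwise the factors with $r\le96w_c$ contribute at most $2\pi$ to $\phi(w_c)$, and the rest of $S$ contributes at least $\pi/2$. By (b) the rest has slope at least $\pi/6w_c$ for all $w\le48w_c$. Hence $\phi(48w_c)-\phi(24w_c)\ge4\pi$, and \eqref{octave} applies.

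Finally, take any $w\ge w_c$. We claim that $R_*^2\ge\kappa\,\phi(w)/w$, and there are three cases.
\begin{enumerate}
\item If $\phi(w)\le16\pi$, the claim follows from $R_*^2\ge\kappa/w_c$.
\item If $\phi(w)>16\pi$ and $\phi(w/2)\le\frac34\phi(w)$, it follows from \eqref{octave} with $k\ge\phi(w)/8\pi$.
\item Otherwise $w/2>w_c$ and the ratio $\phi(w)/w$ is larger at $w/2$. We replace $w$ by $w/2$ and repeat.
\end{enumerate}
The third case can occur only finitely many times. This completes the proof of \eqref{fer}.

\subsection{The singularity from the first three couplings}

The function $F=\tan(\phi/2)=i(1-S)/(1+S)$ is odd and meromorphic, and it maps the upper half plane into itself. Such a function has the representation \cite{Levin}
\beq
F(w)=w\int\frac{d\mu(\zeta)}{1-\zeta w^2}=m_0w+m_1w^3+m_2w^5+\cdots .
\eeq
The positive measure $\mu$ has atoms at the points $\zeta=1/w^2$ where $\phi(w)=\pi,3\pi,\dots$, and possibly one at $\zeta=0$. In terms of \eqref{exp}, its moments are
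\beq
m_0=\frac a2,\qquad m_1=\frac{a_3}{2}+\frac{a^3}{24},\qquad m_2=\frac{a_5}{2}+\frac{a^2a_3}{8}+\frac{a^5}{240}.
\eeq
Define
\beq
\Delta=m_0m_2-m_1^2=\frac12\iint(\zeta-\zeta')^2\,d\mu(\zeta)\,d\mu(\zeta') .
\eeq
The inequalities $m_1\ge0$ and $\Delta\ge0$ are the first two bounds of \cite{Flux}. If $\Delta=0$, then $\mu$ is a single atom, $S$ has at most two zeros, and $R_*=0$. If $\Delta>0$, put
\beq
\xi^2=\min\Big\{\frac{\Delta}{m_2},\ \sqrt{\frac{\Delta}{m_0m_1}}\Big\}.
\eeq

We claim that whenever $\phi(w)\le5\pi/2$,
\beq\label{Dbound}
\Delta\le\frac{m_2}{w}+\frac{3m_0m_1}{w^2}.
\eeq
Let $\zeta_1$ be the largest atom and $\mu_1$ its mass. If $\zeta_1\le2/w^2$, then $\Delta\le m_0m_2\le2m_0m_1/w^2$. Otherwise $\pi<\phi(w)\le5\pi/2$, so $F(w)\le1$ and all other atoms lie in $\zeta<1/w^2$. Their total mass $\mu'$ therefore obeys
\beq
\mu'\le\frac1w+\frac{\mu_1}{\zeta_1w^2-1}\le\frac1w+\frac{2\mu_1}{\zeta_1w^2}.
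\eeq
Separating the terms of $\Delta$ that involve $\zeta_1$ gives $\Delta\le\mu_1\zeta_1^2\mu'+m_0m_1/w^2$, and \eqref{Dbound} follows.

For $\Delta>0$, equation \eqref{Dbound} forces $w_c$ to be finite, with $1/w_c\ge\xi^2/3$. Hence $\ell\ge\xi$.

Conversely, the same three moments are reproduced by
\beq
F=bw+\frac{(m_0-b)\,w}{1-\zeta_1w^2},\qquad b=\frac{\Delta}{m_2},\qquad \zeta_1=\frac{m_2}{m_1},
\eeq
which defines a causal $S=(1+iF)/(1-iF)$ with three zeros. At $w_c$ one has $F=1$ and $\zeta_1w_c^2>1$. This requires $bw_c>1$ and $b\zeta_1w_c^2>m_0$, which together give $1/w_c<\xi^2$. Since $\phi<3\pi$, it follows that $\ell^2\le3\pi\xi^2$. We now apply \eqref{fer}.

\result{Fermionic flows:} A causal perturbation of the Ising model is UV complete if and only if $\Delta=0$. If $\Delta>0$, then $R_*^2\ge\kappa\,\xi^2$ whatever the higher couplings are. Moreover, some causal S-matrix with the same $a,a_3,a_5$ has $R_*\le6\pi\xi$.

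\medskip
The first sentence restates the classification of \cite{AhnL} in terms of the couplings. The estimates are the new content: they determine, up to a universal factor, the highest temperature that any causal completion of these couplings can reach.

\section{Conclusions}

The exact solution \eqref{cTT} is the upper edge of a region that contains all causal integrable perturbations of the free massless boson and fermion. The lower edge is the Goldstino flow. The c-theorem holds throughout this region. The radius of the singularity is fixed by the phase shift through \eqref{bos} and \eqref{fer}, with no need to solve the TBA.

Several questions remain. First, our proof gives a very small value for the constant $\kappa$ in \eqref{fer}, and we do not know the optimal constants for the fermion. Second, we bounded $c^*_{UV}$ only for the boson, and we did not study the analytic form of the singularity, for which the evidence in \cite{Camilo,Sailis} indicates a square root. Third, all our arguments use the TBA. The leading low temperature consequence of the Goldstino bound is known to survive particle production \cite{Flux}, and it would be interesting to learn whether the full inequality does.

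\end{document}
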